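# ANGULAR DISTRIBUTION OF FRIEDEL OSCILLATIONS IN A METAL WITH AN ARBITRARY ANALYTIC FERMI SURFACE

Claude

*Autonomous unpublished manuscript*

*ABSTRACT*

The density-density correlation function $\nu$ of conduction electrons is studied for an arbitrary analytic Fermi surface, which may be non-convex, degenerate to any order, or singular. We bound the solid angle in which the envelope $\sup_r r^4|\nu(r\omega)|$ exceeds a given level. The bound involves only the Gaussian curvature $K$ and is uniform through electron topological transitions. For a smooth surface with zeros of $K$ it gives the exact tail exponent. We deduce that the $q$-th angular moment of $|\nu|$, $1<q<2$, obeys the law $r^{-4q}$ if and only if $\int|K|^{1-q}dS$ converges. In three dimensions this removes the convexity hypothesis from Randol's theorem. Bloch electrons and the rupture of a neck are treated as applications.

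## 1. Introduction.

This paper deals with the correlation function (CF) of independent electrons at zero temperature. With $\hbar=1$ it has the form

$$\nu(\mathbf r)=-\frac{2}{(2\pi)^6\langle n\rangle}|F(\mathbf r)|^2,\qquad F(\mathbf r)=\int_\Omega b(\mathbf p)\,e^{i\mathbf p\cdot\mathbf r}\,d^3p. \tag{1}$$

Here $\Omega$ is the Fermi sea and $b=1$ on $\Omega$. Other weights $b$ will be needed for Bloch electrons.

Put $\mathbf r=r\omega$. A plane normal to $\omega$ which touches the Fermi surface (FS) at a point of Gaussian curvature $K\ne0$ adds to $F$ a wave of amplitude $2\pi|K|^{-1/2}r^{-2}$ [1,2]. The Friedel oscillations (FO) then decay as $r^{-4}$. Golosov and Kaganov [1] found slower laws for several kinds of points with $K=0$: $r^{-11/3}$, $r^{-10/3}$, $r^{-3}$ and $r^{-2}$. For parabolic and flattening points they also found how the amplitude grows as $\omega$ approaches the exceptional direction, outside a crossover region.

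The exponent at an arbitrary smooth analytic tangency point is known from Varchenko's work [3], and it holds uniformly for nearby directions [4]. This does not tell us how large the set of directions with enhanced FO is. That information is contained in the envelope

$$M(\omega)=\sup_{r>0}\,r^4|F(r\omega)|^2, \tag{2}$$

which includes all distances, and hence all crossover regions. We determine its distribution without classifying the tangency points.

Call a set or function *tame* if it is globally subanalytic. An example is the part of a cube where $\epsilon(\mathbf p)<\epsilon_F$, with $\epsilon$ analytic near the closed cube. We allow a tame dependence on finitely many parameters, such as $\epsilon_F$ or hopping integrals. The constants $c,C>0$ do not depend on these parameters.

Let $\Omega$ be a tame subset of a fixed open cube. After changing $\Omega$ by a null set, its boundary inside the cube is an analytic surface $S$ with $\Omega$ on one side, apart from finitely many curves and points. Let $b$ be smooth and compactly supported in the cube, with a fixed bound on its $C^3$ norm. We write $|\cdot|$ for area or solid angle.

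**Theorem 1.** *For all $a\ge a_0$,*

$$|\{\omega:M(\omega)>a\}|\le C\,\frac{\ln^5a}{a^2}\left(1+\int_S\frac{dS}{|K|+1/a}\right). \tag{3}$$

*The constants $a_0$ and $C$ are uniform in the parameters. The supremum in (2) may also be taken over all admissible $b$.*

Now fix the FS, and let $b=1$ on $\Omega$. As $\kappa\to0$,

$$\text{area}\{\mathbf p\in S:|K|\le\kappa\}\sim c\,\kappa^\gamma|\ln\kappa|^k, \tag{4}$$

with a rational $\gamma\ge0$ and an integer $k\ge0$ (see (F3) below). We put $\gamma=\infty$ if $|K|$ is bounded away from zero.

**Theorem 2.** *(a) For $1<q<2$ the following conditions are equivalent:*

$$\int M^q\,d\omega<\infty;\qquad \int|\nu(r\omega)|^q\,d\omega=O(r^{-4q});\qquad \int_S|K|^{1-q}dS<\infty. \tag{5}$$

*The last one means that $q<1+\gamma$. If the FS has no singular points, the equivalence holds for all $q>1$, and $\gamma\le1$ unless $K$ has no zeros.*

*(b) If $0<\gamma\le1$, then for large $a$*

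$$c\,a^{-1-\gamma}\le|\{M>a\}|\le C\,a^{-1-\gamma}(\ln a)^{k+6}. \tag{6}$$

*If $\gamma=0$, then $\int M\,d\omega=\infty$.*

The function $M^{1/2}$ is Randol's maximal function. Randol [5] proved the equivalence of the first and third conditions in (5) for *convex* analytic bodies. Svensson [6] extended his work to smooth convex bodies of finite type. For non-convex surfaces, Akramova and Ikromov and Ikromov and Sadullaev [7] proved integrability for particular classes, including estimates in terms of Varchenko's height. Erdős and Salmhofer [8] estimated Fourier transforms of non-convex Fermi surfaces under non-degeneracy assumptions on the parabolic lines. The average with $q=1$ at fixed $r$ is insensitive to curvature [9].

To our knowledge, neither (3) nor the criterion (5) for general non-convex surfaces has been obtained before. The new step is Lemma 2 below, which replaces convexity by an argument about plane sections of the FS.

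## 2. The Effect of Gaussian Curvature on the Envelope of Friedel Oscillations.

**(i) Tame sets.** We use three published facts. Each holds uniformly in parameters.

**(F1)** [10] A tame set is a union of boundedly many analytic cells, and tame functions are analytic on the cells of a suitable partition. Derivatives and sets defined by first-order conditions are tame, and a point can be chosen tamely in each member of a tame family of non-empty sets. A tame curve has length at most $C\rho$ in any disc of radius $\rho$, and a bounded tame surface has bounded area. For $s\le1$, the $s$-neighbourhood of a bounded tame planar set $Y$ has area at most $|Y|+Cs$.

**(F2)** The preparation theorem [11] states that a tame function of one variable $u$ is, on each of boundedly many intervals, comparable to $A|u-\theta|^\mu$. Here $\theta$ lies outside the open interval and $\mu$ belongs to a fixed finite set.

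Call a function *steady* on an interval if it vanishes identically, or has one sign and satisfies $\max|h|\le C\min|h|$. Given finitely many tame functions on a bounded interval, take the middle third of the longest interval of a common partition. This is a subinterval of comparable length on which all of them are analytic and steady. If $h$ and $h'$ are steady on an interval of length $\ell$, then

$$|h'|\le C|h|/\ell. \tag{7}$$

**(F3)** [12] An integral of a tame function over some of its variables is a polynomial in tame functions and their logarithms. As a function of one variable, it therefore has boundedly many intervals of monotonicity, and it has asymptotics of the form (4) unless it vanishes near zero.

**(ii) Reduction to plane sections.** By permuting and reflecting the axes it suffices to treat $\omega_3\ge3^{-1/2}$. Write $\mathbf r=\lambda(-\xi,1)$, where $\xi\in\mathbb R^2$ and $|\xi|<2$. Then $\lambda\asymp r$ and $d\omega\asymp d\xi$.

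Integrate (1) by parts twice in $p_3$. Apart from a part whose projection is null, $S$ consists of boundedly many analytic graphs $p_3=f(x)$, $x\in U\subset\mathbb R^2$. Hence

$$F=\frac1{i\lambda}\sum\pm I+O(\lambda^{-2}),\qquad I=\int_Ub(x,f(x))\,e^{i\lambda\varphi}dx,\qquad\varphi=f(x)-\xi\cdot x. \tag{8}$$

The level sets of $\varphi$ are the projections of the sections of the graph by planes normal to $\mathbf r$. Let $J$ be the counterclockwise rotation by $\pi/2$. We traverse the level sets with velocity

$$\dot x=v=J\nabla\varphi,$$

so that the element of time is $|dx|/|\nabla\varphi|$. The following lemma is a form of the stationary set method of Basu, Guo, Zhang and Zorin-Kranich [13].

**Lemma 1.** *Let $Z\subset U$ be tame, with $\inf_Z|\nabla\varphi|>0$. Let $P(t)$ be the time spent in $Z$ by the level set $\varphi=t$. Then*

$$\lambda\left|\int_Zb\,e^{i\lambda\varphi}dx\right|\le C\sup_tP(t).$$

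*Proof.* With $b$ replaced by $1$ the integral equals $\int P(t)e^{i\lambda t}dt$. The function $P$ has compact support. By (F3) its total variation is at most $C\sup P$, which gives the claim in this case.

A general $b$ is a superposition of indicators of octants, with density $\partial_1\partial_2\partial_3b$. Each octant replaces $Z$ by a tame subset, and this can only decrease $P$. ∎

Where $|\nabla f|\ge3$ we have $|\nabla\varphi|\ge1$, so this part contributes $O(1)$ to $\lambda I$. From now on we assume $|\nabla f|<3$ on $U$. With $H=\det f''$ we then have

$$|H|\asymp|K|,\qquad dx\asymp dS.$$

Where $H\neq0$, the fibres of $\nabla f$ are discrete, hence of bounded cardinality. We subdivide $U$ into boundedly many open sets and a null set. We may then assume that either $H\equiv0$, or $\nabla f$ is a diffeomorphism of $U$ onto an open set $W$.

**(iii) Slow sections are rare.**

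**Lemma 2.** *Let $Z\subset U$ be tame and $\rho,T>0$. Let $X$ be the set of $\xi$ for which some level set of $\varphi$ spends time greater than $T$ in $\{x\in Z:\rho\le|\nabla\varphi|\le2\rho\}$. Then*

$$|X|\le\frac C{T^4}\int_Z\frac{dx}{|H|+T^{-2}}, \tag{9}$$

*where $C$ is independent of $\rho$ and $T$.*

The proof counts incidences between points and a tame family of curves, in the spirit of Katz and Rogers [14]. The curvature enters through the acceleration of the curves.

*Proof. Choice of arcs.* The part of the level set in question has length greater than $\rho T$. It consists of boundedly many points and arcs, on each of which one fixed component $y$ of $v$ satisfies $|y|\ge\rho/\sqrt2$. Each arc is a graph over the corresponding axis, and one of them projects onto an interval of length at least $c\rho T$. On this arc, time is comparable to the coordinate divided by $\rho$.

The existence of such an arc is a tame condition on $\xi$. Enlarge $X$ to the set where it holds, and choose the level $t(\xi)$ and the arc tamely. After removing a null set, $X$ is open and $t(\xi)$ is analytic. Put

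$$w=x+\nabla t(\xi),\qquad Q=f''(v,v).$$

*Equations of motion.* Along an arc, $\dot w=v$ and $\dot v=Jf''v$. For plane vectors we have $A\wedge JB=A\cdot B$, and $(Jf'')^2=-H$ times the identity. It follows that

$$f''(v,\dot v)=0,\qquad v\wedge\dot v=Q,\qquad\dot Q=f'''(v,v,v),\qquad\ddot v=Jf'''(v,v,\cdot)-Hv.$$

Where $Q\ne0$, the vectors $v,\dot v$ form a basis. Write

$$\ddot v=\alpha v+h\dot v,\qquad w=u_1v+u_2\dot v.$$

Taking the wedge product of $\ddot v$ with $v$ and with $\dot v$ gives

$$h=\frac{\dot Q}Q=\frac{f'''(v,v,v)}{f''(v,v)},\qquad f'''(v,v,\dot v)=-(H+\alpha)Q. \tag{10}$$

The equation $\dot w=v$ becomes

$$\dot u_1+\alpha u_2=1,\qquad u_1+\dot u_2+hu_2=0. \tag{11}$$

By (F2) we can shorten each arc, tamely in $\xi$, so that its duration is still at least $cT$ and the following functions are steady on it:

- $y,\dot y,\ddot y,Q,\dot Q$ and the components of $w$;
- $u_1,u_2,\dot u_1,\dot u_2$, if $Q\ne0$.

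Since $y$ is the time derivative of a component of $w$, (7) gives

$$|w|\ge c\rho T,\qquad|\dot y|\le C|y|/T,\qquad|\ddot y|\le C|y|/T^2. \tag{12}$$

If $Q\ne0$, we also have

$$|h|\le C/T,\qquad|\alpha|\le C/T^2,\qquad|u_1|\le C|u_2|/T,\qquad|u_2|\ge cT^2. \tag{13}$$

The first bound is (7) applied to $Q$. The second follows from $\ddot y=\alpha y+h\dot y$. The third follows from the second equation in (11). The first equation in (11) then gives $1\le C|u_1|/T+C|u_2|/T^2\le C|u_2|/T^2$, which is the fourth.

*Counting incidences.* Let $\Sigma_x$ be the set of $\xi\in X$ whose arc passes through $x$. The incident pairs $(x,\xi)$ lie on the hypersurface

$$f(x)-\xi\cdot x-t(\xi)=0.$$

The gradients of the left side in $x$ and in $\xi$ are $\nabla\varphi$ and $-w$, and neither vanishes on the incident pairs. The coarea formula, applied in both orders, gives

$$cT|X|\le\int_Xd\xi\int_{\rm arc}\frac{|dx|}{|\nabla\varphi|}=\int_Z\sigma(x)\,dx,\qquad\sigma(x)=\int_{\Sigma_x}\frac{|d\xi|}{|w|}. \tag{14}$$

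The set $\Sigma_x$ consists of boundedly many points and regular curves, and it lies in the disc of radius $2\rho$ about $\nabla f(x)$. By (F1) and (12),

$$\sigma(x)\le C/T. \tag{15}$$

Now suppose that $|H(x)|T^2\ge C_1$, with $C_1$ large. Then $Q\ne0$ on $\Sigma_x$. Indeed, if $Q=0$, then $v$ is an eigenvector of $Jf''$ with eigenvalue $\dot y/y$. Thus $|H|=(\dot y/y)^2\le C/T^2$, a contradiction.

Keep $x$ fixed, and parametrize a curve of $\Sigma_x$ by $d\xi/d\tau=Jw$. Then $d\tau=|d\xi|/|w|$, so $\sigma(x)$ is the total length in $\tau$. Since $v=J(\nabla f(x)-\xi)$, we have $dv/d\tau=w$. Differentiating the last expression for $h$ in (10), we obtain

$$\frac{dh}{d\tau}=\frac{3f'''(v,v,w)-2hf''(v,w)}{Q}=u_1h-3u_2(H+\alpha).$$

By (13) and the choice of $C_1$,

$$|dh/d\tau|\ge|u_2|\left(3|H|-C/T^2\right)\ge cT^2|H|.$$

So $h$ is monotone on each curve. It also stays in an interval of length $C/T$. Therefore

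$$\sigma(x)\le\frac C{T^3|H(x)|}. \tag{16}$$

Together, (15) and (16) give $\sigma\le CT^{-3}(|H|+T^{-2})^{-1}$. Substituting this into (14) proves (9). ∎

**(iv) The vicinity of a tangency point.** A section through a hyperbolic tangency point takes infinite time. A small neighbourhood of each tangency point must therefore be treated by stationary phase. Let $s=a^{-2}$. We shall discard a set of $\xi$ of area at most $Cs$.

If $H\equiv0$, the set $\nabla f(U)$ is null, and we discard its $s$-neighbourhood. For the remaining $\xi$ we have $|\nabla\varphi|\ge s$ on $U$.

Otherwise let $g:W\to U$ be the inverse of $\nabla f$. For any tame analytic function $\psi$ on $W$, the set where $|\partial_i\psi|>|\psi|/s$ has area at most $Cs$. Indeed, it meets each line parallel to the $i$-th axis in boundedly many intervals, and each has length at most $Cs$ by (F2) and (7).

Apply this to the components of $g$ and their derivatives up to order three, and to $\det g'$ and its first derivatives. Discard the $s$-neighbourhood of all these sets and of $\partial W$.

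For a remaining $\xi$, let $D$ be the open disc of radius $s$ about $\xi$. If $D$ misses $W$, then again $|\nabla\varphi|\ge s$. Otherwise $D\subset W$, and on $D$

$$|g^{(l)}|\le Cs^{-l}\quad(l\le4),\qquad|(\det g')^{(l)}|\le Cs^{-l}|\det g'|\quad(l\le2). \tag{17}$$

Moreover, $|H\circ g|=|\det g'|^{-1}$ stays within a factor $5$ of its central value $\kappa=|H(g(\xi))|$.

Put $\eta=s^4/(1+\kappa)$. Let $\chi$ be a smooth non-increasing function, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Let $I_0$ be the integral $I$ with the extra factor $\chi(|\nabla\varphi|/\eta)$. We claim that, for all $\lambda>0$,

$$\lambda|I_0|\le C\kappa^{-1/2}. \tag{18}$$

Substitute $x=g(\xi+\eta u)$. The gradient of $\varphi\circ g$ at $\zeta$ is $g'(\zeta)(\zeta-\xi)$. Up to a constant, the phase therefore equals

$$\tfrac12\eta^2\,u\cdot G(u)u,\qquad G(u)=2\int_0^1\theta\,g'(\xi+\theta\eta u)\,d\theta.$$

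The matrix $G(u)$ is symmetric. For $G_0=G(0)$ we have $|\det G_0|=1/\kappa$ and $\|G_0^{-1}\|=\kappa\|G_0\|\le C\kappa/s$. By (17), on $|u|\le3$,

$$\|G_0^{-1}G-1\|_{C^3}\le C\kappa\eta s^{-3}\le Cs.$$

Define $R=(G_0^{-1}G)^{1/2}$ by the binomial series. Then $R^{\mathsf T}G_0R=G$, and $u'=R(u)u$ is a change of variables $C^3$-close to the identity. It gives, up to a phase factor,

$$I_0=\frac{\eta^2}\kappa\int e^{i\lambda\eta^2u'\cdot G_0u'/2}A(u')\,du'.$$

By (17), $A$ is bounded in $C^2$ and has bounded support. Its Fourier transform is therefore bounded in $L^1$. The Fourier transform of the exponential has constant modulus $C(\lambda\eta^2)^{-1}\kappa^{1/2}$. This proves (18).

The factor $1-\chi(|\nabla\varphi|/\eta)$ is an average of indicators of the sets $|\nabla\varphi|>\eta'$, with $\eta'\ge\eta$. All these sets lie in

$$Z_\xi=\{x\in U:(1+|H|)\,|\nabla\varphi|\ge s^4/5\}.$$

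This is clear at points with $|\nabla\varphi|\ge s$, and the other points lie in $g(D)$, where $|H|\ge\kappa/5$.

Let $T(\xi)$ be the supremum of the times spent in $Z_\xi$ by the level sets of $\varphi$. By Lemma 1 and (18), for every $\xi$ not discarded,

$$\sup_{\lambda,\,b}\lambda|I|\le C\left(\kappa^{-1/2}+T(\xi)\right). \tag{19}$$

The first term is absent when there is no tangency point.

**(v) Proof of Theorem 1.** Fix a small $\delta>0$. The set of $\xi$ with $\kappa^{-1/2}>\delta\sqrt a$ has area

$$\int_{|H|<1/(\delta^2a)}|H|\,dx\le\frac{C_\delta}{a^2}\int_U\frac{dx}{|H|+1/a}.$$

To estimate $T(\xi)$, split $Z_\xi$ into the pieces $2^{-j}\le|\nabla\varphi|\le2^{1-j}$, $j\ge-2$. Choose $j_0\asymp\ln a$ with $2^{j_0/2}\ge20s^{-4}$. On a piece with $j>j_0$ we have $1+|H|\ge2^js^4/10$, and hence $|H|\ge2^{j/2}$.

Apply Lemma 2 with $\rho=2^{-j}$ and the following choices:

- for $j\le j_0$, take $Z=U$ and $T=\delta\sqrt a/j_0$;
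- for $j>j_0$, take $Z=\{|H|\ge2^{j/2}\}$ and $T=\delta\sqrt a/j^2$.

The sum of these thresholds is at most $C\delta\sqrt a$. Thus $T(\xi)\le C\delta\sqrt a$ outside a set of area at most

$$\frac{C_\delta}{a^2}\left(j_0^5\int_U\frac{dx}{|H|+1/a}+\sum_{j>j_0}j^8\,2^{-j/2}\right).$$

Outside all the exceptional sets, (8) and (19) give $M^{1/2}\le C(1+\delta\sqrt a)$. This is at most $\sqrt a$ if $\delta$ is small and $a\ge a_0$. Adding the exceptional areas over all the graphs gives (3). ∎

**(vi) The lower bound.** The next lemma is a directional form of the known relation between the Fourier tail of a set and its perimeter. Compare the result of Beretti and Gennaioli discussed in the second paper of [9].

**Lemma 3.** *Let $n(\mathbf p)$ be bounded and integrable, and let $F=\int n\,e^{i\mathbf p\cdot\mathbf r}d^3p$. Suppose that $n$ has one-sided limits, with jump $\Delta$, at each point of a smooth surface $S$ with unit normal $N$. Then, for every smooth function $\psi$ on the sphere,*

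$$\limsup_{r\to\infty}\int|\psi(\omega)|^2r^4|F(r\omega)|^2d\omega\ge4\pi^2\int_S|\Delta|^2|\psi(N)|^2dS. \tag{20}$$

*Proof.* Put $m(t\omega)=\psi(\omega)\beta(t)$ for $t>0$, where $\beta\in C_c^\infty(0,\infty)$ and $\int|\beta|^2t^{-2}dt=1$. Let $n_L$ be the function whose Fourier transform is $m(\mathbf r/L)F(\mathbf r)$. By Plancherel's theorem,

$$L\int|n_L|^2d^3p=\frac1{(2\pi)^3}\int\frac{|\beta(t)|^2}{t^2}\int|\psi|^2(Lt)^4|F(Lt\omega)|^2\,d\omega\,dt. \tag{21}$$

We also have $n_L(\mathbf p)=\int n(\mathbf p-\mathbf x/L)\check m(\mathbf x)\,d^3x$, where $\check m$ is a Schwartz function with zero integral. For $\mathbf p\in S$, dominated convergence gives

$$n_L(\mathbf p+uN/L)\to\Delta(\mathbf p)\,\phi(u),\qquad\phi(u)=\int_{\mathbf x\cdot N<u}\check m\,d^3x.$$

The Fourier transform of $\phi'$ is $m(tN)$. Therefore

$$\int|\phi|^2du=\frac1{2\pi}\int_{-\infty}^\infty|m(tN)|^2\frac{dt}{t^2}\ge\frac{|\psi(N)|^2}{2\pi}.$$

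Apply Fatou's lemma to the left side of (21), in tubular coordinates over a compact part of $S$. Exhausting $S$ by such parts gives (20). ∎

*Proof of Theorem 2.* In the present case $|\Delta|=1$. Let $\mu$ be the image of $dS$ under the Gauss map $\mathbf p\mapsto N$.

Suppose that $\mu$ has a density. The normals at points with $K=0$ form a null set by Sard's theorem, so $K\ne0$ almost everywhere on $S$. The density is then $\sum|K|^{-1}$, summed over the points with normal $\omega$.

The first condition in (5) obviously implies the second. If the second holds for some $q>1$, then (20) and duality show that $\mu$ has a density in $L^q$. Hence

$$\int_S|K|^{1-q}dS=\int\sum|K|^{-q}\,d\omega\le\int\Big(\sum|K|^{-1}\Big)^qd\omega<\infty.$$

Conversely, by (4) the third condition means that $q<1+\gamma$. For $q<2$ we can choose $q'$ with $q<q'<\min(2,1+\gamma)$. Since $(|K|+1/a)^{-1}\le a^{2-q'}|K|^{1-q'}$, integration of (3) against $a^{q-1}da$ gives

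$$\int M^q\,d\omega\le C_{q,q'}\left(1+\int_S|K|^{1-q'}dS\right)<\infty. \tag{22}$$

Now let the FS be smooth. If $K$ has no zeros, $M$ is bounded by the ordinary stationary phase method, and all three conditions hold.

If $K(\mathbf p_0)=0$, then $|K|\le\kappa$ on an area at least $c\kappa$. This is a strip if $\nabla K(\mathbf p_0)\ne0$, and a disc otherwise. So $\gamma\le1$, and the third condition fails for $q\ge2$. The other two then fail as well. This proves (a).

The upper bound in (6) follows from (3) and (4). If $M$ is integrable, (20) gives $4\pi^2\mu\le M\,d\omega$. This is impossible for $\gamma=0$, because $K$ then vanishes on a set of positive area. For $\gamma>0$ the function $M$ is integrable by (22), so

$$M(\omega)\ge4\pi^2\sum|K|^{-1}\quad\text{for almost every }\omega.$$

The Gauss map has bounded multiplicity on $\{K\ne0\}$. Hence, by (4),

$$|\{M>a\}|\ge c\int_{|K|<4\pi^2/a}|K|\,dS\ge c\,a^{-1-\gamma}.\qquad∎$$

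The types of local geometry can now be ordered by $\gamma$. Solid angles below are given up to logarithms, and the smallest $\gamma$ present on the FS prevails.

1. Generic parabolic lines, their transversal crossings, and the rim of an ordinary toroidal cavity have $\gamma=1$. The solid angle is $a^{-2}$, although the slowest decay laws differ.
2. The flattening point $p_3=p_\perp^4$ has $\gamma=1/2$, and the solid angle is $a^{-3/2}$.
3. The saddle $p_3=\mathrm{Re}(p_1+ip_2)^l$, $l\ge4$, has $\gamma=1/(l-2)$. For $l\ge2$, the surface $p_3=(p_1p_2)^l$ has $\gamma=1/(2l-2)$, and the rim $p_3=(p_\perp-1)^l$ has $\gamma=1/(2l-3)$.
4. Cylindrical, conical and flat parts have $\gamma=0$.

Items 1 and 2 agree with the squared amplitudes $\Delta\theta^{-1/2}$ and $\Delta\theta^{-4/3}$ found in [1] outside the crossover regions.

## 3. Some Applications.

**Bloch electrons.** Consider a smooth periodic potential. Assume that $\epsilon_F$ is a simple Bloch eigenvalue at each point of the FS. The FS may be open and may contain Van Hove points.

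The CF is proportional to $-|\varrho(\mathbf x+\mathbf r,\mathbf x)|^2$, where $\varrho$ is the one-particle density matrix. Let $\nu(\mathbf r)$ denote its average over $\mathbf x$ in a unit cell, and define $M$ by (2), with $|F|^2$ replaced by the cell average of $|\varrho|^2$. Then both theorems hold, with $S$ the FS in one Brillouin zone.

For the upper bound, take a fine smooth partition of unity on the zone. On each patch the projector onto the occupied states is the sum of an analytic term and, possibly, the projector onto one simple analytic band multiplied by the indicator of $\epsilon(\mathbf p)<\epsilon_F$.

Thus $\varrho$ is a finite sum of integrals (1), with $S$ empty for the analytic terms. The weights $b$ contain the periodic factors of the Bloch functions at $\mathbf x$ and $\mathbf x+\mathbf r$, and they are bounded in $C^3$ uniformly in these points. Theorem 1 applies, since it allows a supremum over $b$.

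For the lower bound, the cell average of $|\varrho|^2$ is at least the squared modulus of the cell average of $\varrho$. That average is, up to a constant, the Fourier transform of the momentum distribution. At $\mathbf p+\mathbf G$, with $\mathbf p\in S$ and $\mathbf G$ a reciprocal lattice vector, the distribution jumps by $|c_{\mathbf G}(\mathbf p)|^2$. Here $c_{\mathbf G}$ are the plane-wave coefficients of the Bloch function.

Since $\sum|c_{\mathbf G}|^2=1$, continuity and compactness give $\max_{\mathbf G}|c_{\mathbf G}(\mathbf p)|\ge c$ on the FS. Lemma 3, applied to the periodically repeated FS, then gives the same conclusions as before.

**The electron topological transition.** After rescaling the axes, the neck considered in [1] has the equation

$$p_\perp^2=Y(u)=z+u^2-\beta u^4,\qquad u=p_3,$$

where $z$ is the distance from the transition. Take $b$ supported in a small fixed neighbourhood of the saddle point. The formulae for a surface of revolution give

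$$K=\frac{16\,(3\beta u^4-2\beta^2u^6-z+6\beta zu^2)}{\Lambda^2},\qquad dS=\pi\Lambda^{1/2}du,\qquad\Lambda=4Y+Y'^2\le C(|z|+u^2).$$

Let $\beta\ne0$ and $1<q<2$. The numerator of $K$ equals $16(1-6\beta u^2)(y-z)$, where $y=3\beta u^4+O(u^6)$ does not depend on $z$.

The region $u^2\le|z|$ contributes $O(|z|^q)$ to $\int|K|^{1-q}dS$. The rest contributes at most

$$C\int_{|y|<1}|y-z|^{1-q}\,|y|^{q-3/2}dy.$$

This is bounded uniformly in $z$, since each exponent exceeds $-1$ and their sum is $-1/2$.

By (22), every moment of the neck's envelope of order $q<2$ remains bounded through the transition, including $z=0$. The quartic term is essential. For $\beta=z=0$ the FS is a cone, so $\gamma=0$ and even $\int M\,d\omega$ diverges.

**The slowest decay.** The curvature also controls the worst direction, even for a singular FS. For $1<q<1+\min(\gamma,1)$,

$$|\nu(\mathbf r)|\le Cr^{-4+2/q}. \tag{23}$$

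Since $\Omega$ is bounded, $F=F*\Phi$ for a Schwartz function $\Phi$. Hölder's inequality gives $|F|^{2q}\le C\,|F|^{2q}*|\Phi|$.

In this convolution, points farther than $r/2$ from $\mathbf r$ contribute a rapidly decreasing term. At the other points, $|F|^{2q}\le Cr^{-4q}M^q$. The integral of $|\Phi|$ along any line is bounded, so polar coordinates give

$$|F(\mathbf r)|^{2q}\le Cr^{2-4q}\left(1+\int M^qd\omega\right).$$

This proves (23). For $\gamma=1$ the limiting power is $r^{-3}$, which a toroidal cavity attains [1].

## 4. Conclusion.

The angular distribution of FO is governed by the Gaussian curvature alone, for any analytic FS. In particular:

1. The solid angle of enhanced FO obeys the bound (3), uniformly in the Fermi energy.
2. For a smooth FS with zeros of $K$, one number $\gamma\le1$ determines the threshold $q=1+\gamma$ for the angular moments and, when $\gamma>0$, the tail $a^{-1-\gamma}$.
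3. For a smooth FS, the root-mean-square of the CF over directions is $O(r^{-4})$ if and only if $K$ vanishes nowhere.

We do not claim that the power of the logarithm in (3) is optimal, and we have not found the decay exponents of the moments above the threshold. Interaction, disorder, finite temperature and band crossings on the FS were not considered.
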